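\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The sample maximum and a short proof of the\\ tail redundancy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hosseini and Santhanam proved that for every class of memoryless sources on
the natural numbers, the asymptotic minimax redundancy per symbol equals a
single letter quantity, the tail redundancy. We give a short, self-contained
proof of their theorem in full generality.

For the lower bound, we show that if a distribution on strings is a good code
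for the class, then the law it gives to the largest symbol is a good code for
the tails. For the upper bound, we round the probabilities of small symbols
and mix the finitely many sources that result. The structural lemmas on tail
redundancy that support the original proof are not needed.
\end{abstract}

\section{Introduction}
A code that must serve every source in a class $\cP$ is longer, on average,
than one designed for the true source. The smallest excess that can be
guaranteed over the class is its minimax redundancy~\cite{Dav73}. For
memoryless sources on a finite alphabet, the excess per symbol vanishes as the
strings get longer.

\paragraph{Countably infinite alphabets}
On $\N=\{1,2,\ldots\}$ the excess per symbol can be finite and still fail to
vanish~\cite{HS14}. Hosseini and Santhanam~\cite{HS18} found its asymptotic
value:
\[
\limsup_{n\to\infty}\,\inf_{Q}\sup_{p\in\cP}\frac1n D(p^n\|Q)
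=\limsup_{m\to\infty}\,\inf_{q}\sup_{p\in\cP}
\sum_{x\ge m}p(x)\log\frac{p(x)}{q(x)} .
\]
Here $Q$ ranges over distributions on $\N^n$ and $q$ over distributions on
$\N$. They call the right side the \emph{tail redundancy} of $\cP$.

\paragraph{Summary}
The harder half of this identity asks us to turn a good $Q$ into a good $q$.
Our main observation is that there is an explicit choice,
\[
q(x)=Q\bigl(\max(X_1,\ldots,X_n)=x\bigr),
\]
which depends on neither the source $p$ nor the threshold $m$. It works
because the maximum of $n$ draws from $p$ takes a large value $x$ with
probability nearly $np(x)$. A code that describes only the maximum therefore
already pays the tail cost $n$ times.

Section~\ref{s:prior} compares this approach with earlier work.
Sections~\ref{s:defs} and~\ref{s:tail} give the definitions, and
Section~\ref{s:main} states the theorem. The proof is in
Sections~\ref{s:direct} and~\ref{s:converse}.

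\section{Prior work}\label{s:prior}
Kieffer~\cite{Kie78} characterized the classes for which the redundancy per
symbol can be made to vanish for each source separately. For convergence that
is uniform over the class, Boucheron, Garivier and Gassiat~\cite{BGG09} showed
that finite worst case regret on one symbol is sufficient, and Haussler and
Opper~\cite{HO97} showed that total boundedness in the Hellinger metric is
necessary. The exact answer is the theorem of~\cite{HS18}, outlined also
in~\cite{HS19}. We know of no proof other than the one given there.

That proof first develops a theory of tail redundancy. An auxiliary sequence
is shown to be monotone, so that the limit in $m$ exists. This is used to
construct one distribution attaining the limit, which in turn gives a formula
for the tail redundancy of a finite union of classes. The lower bound then
censors the large symbols and extracts from $Q$ a separate conditional
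distribution for each string with one censored position. It partitions $\cP$
according to which of these distributions is best, and reassembles the parts
with the union formula. The upper bound combines the attaining distribution
with a universal code for an alphabet of size $\sqrt n$. A further argument
merges the codes for different lengths into one measure.

We keep two ideas from~\cite{HS18}: the event that exactly one symbol is
large, and the separate coding of small and large symbols, which also appears
in~\cite{BGG09}. Using the law of the maximum removes the conditioning, the
partition, and the chain of lemmas behind the union formula. In the upper
bound we hold the threshold fixed, so we need neither an attaining
distribution nor a merging argument.

Our other tools are standard, and are proved where they appear.
Inequality~\eqref{eq:gibbs} is a weak form of the Donsker--Varadhan
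inequality~\cite{DV75}. That finite redundancy forces tightness is well
known~\cite{HO97,HS14}. Mixing over a finite cover in divergence is the device
used by Yang and Barron~\cite{YB99}; see also~\cite{Tang22}. Sample maxima
appear in a different role in the code of Bontemps~\cite{Bon11}, as adaptive
censoring thresholds.

\section{Definitions and Background}\label{s:defs}
Throughout, $\cP$ is an arbitrary nonempty set of distributions on $\N$. We
write $p^n$ and $p^\infty$ for the i.i.d.\ laws with marginal $p$. Logarithms
are natural; another base rescales both sides of the theorem equally. For
distributions on a countable set,
$D(P\|Q)=\sum_z P(z)\log\frac{P(z)}{Q(z)}$, with the conventions
$0\log\frac0b=0$ and, for $a>0$, $a\log\frac a0=\infty$.

The length-$n$ and the asymptotic per-symbol redundancies of $\cP$ are
\[
R_n=\inf_{Q\text{ on }\N^n}\ \sup_{p\in\cP}\frac1n D(p^n\|Q),
\qquad
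R=\inf_{Q\text{ on }\N^\infty}\ \limsup_{n\to\infty}\,
\sup_{p\in\cP}\frac1n D(p^n\|Q_n),
\]
where the infima are over probability measures and $Q_n$ is the marginal of
$Q$ on the first $n$ symbols. Note that $R_n$ includes the factor $1/n$. Each
$Q_n$ is a candidate in the definition of $R_n$, so $\limsup_n R_n\le R$.

\subsection{Tightness}
Let $S_m=\{x\in\N:x\ge m\}$ and $\delta_m=\sup_{p\in\cP}p(S_m)$. The class
$\cP$ is \emph{tight} if $\delta_m\to0$.

\subsection{Change of measure}
For distributions $P,Q$ on a countable set and any real function $g\ge1$,
\begin{equation}\label{eq:gibbs}
\E_P\log g\le D(P\|Q)+\E_Q(g-1).
\end{equation}
To see this, assume that the right side is finite. On the support of $P$, the
inequality $\log t\le t-1$ with $t=gQ/P$ gives $P\log g\le P\log(P/Q)+gQ-P$.
Now sum over that support.

\section{Tail Redundancy}\label{s:tail}
\begin{definition}[\cite{HS18}]
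For distributions $p,q$ on $\N$ and $m\ge1$, let
\[
T_m(p,q)=\sum_{x\ge m}p(x)\log\frac{p(x)}{q(x)},
\qquad
\cT_m=\inf_q\sup_{p\in\cP}T_m(p,q).
\]
The \emph{tail redundancy} of $\cP$ is $\cT(\cP)=\limsup_{m\to\infty}\cT_m$.
\end{definition}

The term of index $x$ is at least $-q(x)$, so $T_m(p,q)$ is well defined in
$[-1,\infty]$.

\section{Main result}\label{s:main}
\begin{theorem}[Hosseini and Santhanam~\cite{HS18}]\label{thm:main}
For every nonempty set $\cP$ of distributions on $\N$,
\[
R=\lim_{n\to\infty}R_n=\inf_{n\ge1}R_n=\lim_{m\to\infty}\cT_m=\cT(\cP).
\]
Both limits exist in $[0,\infty]$.
\end{theorem}

In particular, one code has vanishing redundancy per symbol, uniformly over
$\cP$, only if $\cT(\cP)=0$. More generally, no code of any length does better
than $\cT(\cP)$ per symbol.

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}
The direct part proves the first inequality, and the converse part the last,
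in
\[
\limsup_{m\to\infty}\cT_m\ \le\ \inf_n R_n\ \le\ \limsup_{n\to\infty}R_n
\ \le\ R\ \le\ \liminf_{m\to\infty}\cT_m .
\]
The middle two follow from the definitions. All five quantities are then
equal, which is the theorem.

\subsection{Direct part}\label{s:direct}
We show that if $R_n<\infty$, then $\cP$ is tight and $\cT(\cP)\le R_n$. Let
$Q$ be any distribution on $\N^n$ with $C=\sup_{p\in\cP}D(p^n\|Q)<\infty$. Put
\[
M=\max(X_1,\ldots,X_n),\qquad q(x)=Q(M=x).
\]
By~\eqref{eq:gibbs}, for every $p\in\cP$ and $g:\N\to[1,\infty)$,
\begin{equation}\label{eq:max}
\E_{p^n}\log g(M)\le C+\sum_x q(x)\bigl(g(x)-1\bigr).
\end{equation}
We apply this to two functions.

First let $g$ equal a constant $K>1$ on $S_m$, and $1$ elsewhere. Since
$M\ge X_1$, we get $\delta_m\log K\le C+Kq(S_m)$. Letting $m\to\infty$ and then
$K\to\infty$ gives $\delta_m\to0$.

Next fix $p\in\cP$ and $m$ with $\delta_m<1$. Let $g=p/q$ on
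$A=\{x\ge m:p(x)>q(x)\}$, and $g=1$ elsewhere. This function is finite: as
$C<\infty$, $p(x)>0$ implies $q(x)\ge Q(x,\ldots,x)>0$. The right side
of~\eqref{eq:max} is at most $C+p(A)\le C+\delta_m$. For $x\ge m$, we have
$M=x$ whenever one of the $n$ symbols is $x$ and the others are below $m$, so
\[
p^n(M=x)\ge n(1-\delta_m)^{n-1}p(x).
\]
Dropping the nonpositive terms of $T_m(p,q)$ now gives
\[
T_m(p,q)\le\sum_{x\in A}p(x)\log g(x)
\le\frac{\E_{p^n}\log g(M)}{n(1-\delta_m)^{n-1}}
\le\frac{C+\delta_m}{n(1-\delta_m)^{n-1}} .
\]
The last expression does not depend on $p$, and $\delta_m\to0$. Hence
\begin{equation}\label{eq:lower}
\cT(\cP)\le\limsup_{m\to\infty}\,\sup_{p\in\cP}T_m(p,q)\le\frac Cn .
\end{equation}
Taking the infimum over $Q$ yields $\cT(\cP)\le R_n$.

\subsection{Converse part}\label{s:converse}
For a finite nonempty set $F$ of distributions on $\N$, let
$Q=\frac1{|F|}\sum_{r\in F}r^\infty$. For each $r\in F$ we have
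$Q_n\ge r^n/|F|$, and so $D(p^n\|Q_n)\le nD(p\|r)+\log|F|$. Therefore
\begin{equation}\label{eq:mix}
R\le\sup_{p\in\cP}\min_{r\in F}D(p\|r).
\end{equation}

Fix $m\ge1$, $\eps\in(0,1)$ and any distribution $q$ on $\N$. For $p\in\cP$,
let $\bar p(x)$ be $p(x)$ rounded up to a multiple of $\eps/m$ if $x<m$, and
$0$ if $x\ge m$. The function $\bar p+\eps q$ has total mass $Z$ with
$0<Z\le1+2\eps$. Let $r_p=(\bar p+\eps q)/Z$. Since $Zr_p\ge p$ below $m$ and
$Zr_p=\eps q$ on $S_m$,
\begin{equation}\label{eq:round}
D(p\|r_p)\le\log Z+\sum_{x\ge m}p(x)\log\frac{p(x)}{\eps q(x)}
\le T_m(p,q)+\delta_m\log\frac1\eps+2\eps .
\end{equation}
There are only finitely many functions $\bar p$, so we may take
$F=\{r_p:p\in\cP\}$ in~\eqref{eq:mix}. The infimum over $q$ then gives
\begin{equation}\label{eq:upper}
R\le\cT_m+\delta_m\log\frac1\eps+2\eps .
\end{equation}

If every $\cT_m$ is infinite, there is nothing to prove.
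Otherwise~\eqref{eq:upper} shows that $R$ is finite. Then some $R_n$ is finite,
and $\delta_m\to0$ by the direct part. Letting $m\to\infty$ and then
$\eps\to0$ in~\eqref{eq:upper} gives $R\le\liminf_m\cT_m$. This completes the
proof of Theorem~\ref{thm:main}.\qed

\subsection{Properties of the tail redundancy}
The union formula and the attaining distribution, which are prerequisites
in~\cite{HS18}, can now be recovered as consequences.

\begin{corollary}\label{cor:props}
\begin{enumerate}
\item[(a)] $\cT(\cP)=\inf_F\sup_{p\in\cP}\min_{r\in F}D(p\|r)$, where $F$
ranges over finite nonempty sets of distributions on $\N$.
\item[(b)] $\cT(\cP_1\cup\cdots\cup\cP_k)=\max_i\cT(\cP_i)$.
\item[(c)] Some distribution $q^*$ satisfies
$\lim_{m\to\infty}\sup_{p\in\cP}T_m(p,q^*)=\cT(\cP)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The right side is at least $R=\cT(\cP)$ by~\eqref{eq:mix}. If $\cT(\cP)$
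is finite, then $\cP$ is tight, and~\eqref{eq:round} gives the reverse
inequality on taking the infimum over $q$, then $m\to\infty$, then $\eps\to0$.

(b) Enlarging a class cannot decrease $\cT$. For the other inequality,
use~(a) and take the union of finite sets chosen for the $\cP_i$.

(c) We always have $\sup_pT_m(p,q^*)\ge\cT_m\to\cT(\cP)$, so only an upper
bound is needed, and we may assume $\cT(\cP)<\infty$. By
Theorem~\ref{thm:main} and~\eqref{eq:lower}, for each $j\ge1$ there is $q_j$
with $\limsup_m\sup_pT_m(p,q_j)\le\cT(\cP)+1/j$. Let
$q^*=\sum_{j\ge1}2^{-j}q_j$. Then
$T_m(p,q^*)\le T_m(p,q_j)+j\delta_m\log2$. Take the supremum over $p$, and let
$m\to\infty$ and then $j\to\infty$.
\end{proof}

\section{Conclusion}
The tail redundancy theorem follows from two explicit constructions. A code
for strings yields a code for tails through the law of the maximum, and a code
for tails yields a code for strings through a finite mixture. The first
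construction uses nothing about $Q$ beyond how it describes the largest
symbol. The second shows that finite mixtures of memoryless sources come
arbitrarily close to the optimal redundancy rate for every class.

\begin{thebibliography}{99}

\bibitem{Dav73}
L.~D. Davisson.
\newblock Universal noiseless coding.
\newblock {\em IEEE Transactions on Information Theory}, 19(6):783--795, 1973.

\bibitem{HS14}
M.~Hosseini and N.~Santhanam.
\newblock On redundancy of memoryless sources over countable alphabets.
\newblock arXiv:1404.0062, 2014.

\bibitem{HS18}
M.~Hosseini and N.~Santhanam.
\newblock Tail redundancy and its characterization of compression of
memoryless sources.
\newblock arXiv:1809.07005, 2018.

\bibitem{Kie78}
J.~C. Kieffer.
\newblock A unified approach to weak universal source coding.
\newblock {\em IEEE Transactions on Information Theory}, 24(6):674--682, 1978.

\bibitem{BGG09}
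S.~Boucheron, A.~Garivier, and E.~Gassiat.
\newblock Coding on countably infinite alphabets.
\newblock {\em IEEE Transactions on Information Theory}, 55(1):358--373, 2009.
\newblock arXiv:0801.2456.

\bibitem{HO97}
D.~Haussler and M.~Opper.
\newblock Mutual information, metric entropy and cumulative relative entropy
risk.
\newblock {\em The Annals of Statistics}, 25(6):2451--2492, 1997.

\bibitem{HS19}
M.~Hosseini and N.~Santhanam.
\newblock Tail redundancy and its connections with universal compression.
\newblock In {\em Proceedings of the IEEE International Symposium on
Information Theory}, 2019.

\bibitem{DV75}
M.~D. Donsker and S.~R.~S. Varadhan.
\newblock Asymptotic evaluation of certain Markov process expectations for
large time, I.
\newblock {\em Communications on Pure and Applied Mathematics}, 28(1):1--47,
1975.

\bibitem{YB99}
Y.~Yang and A.~Barron.
\newblock Information-theoretic determination of minimax rates of convergence.
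\newblock {\em The Annals of Statistics}, 27(5):1564--1599, 1999.

\bibitem{Tang22}
J.~Tang.
\newblock {\em Divergence Covering}.
\newblock PhD thesis, Massachusetts Institute of Technology, 2022.

\bibitem{Bon11}
D.~Bontemps.
\newblock Universal coding on infinite alphabets: exponentially decreasing
envelopes.
\newblock {\em IEEE Transactions on Information Theory}, 57(3):1466--1478,
2011.
\newblock arXiv:0806.0562.

\end{thebibliography}
\end{document}
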